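\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\begin{document}
\title{\bf Minimal Heating Required to Dephase Electrons in Disordered Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\\[1ex]
External electric noise can destroy weak localization while leaving the electron temperature almost unchanged. The usual estimate of the accompanying heat refers to a uniform microwave field with a frequency close to the dephasing rate. It leaves open how much less heat another kind of noise might release. We find the limit. For classical electric noise with any spectrum of frequencies and wave vectors, the mean square phase difference between time-reversed loops of duration $t$ is at most $2pt^3/3\nu\hbar^2$, where $p$ is the absorbed power density and $\nu$ is the density of states. The coefficient is optimal. It is approached by slow waves of short wavelength, whereas uniform radiation falls short of it by a factor of at least $5.4$ at every frequency. We obtain the least power needed to produce a given dephasing time $\tau_\varphi$, exactly for Gaussian noise and to within $22\%$ for arbitrary statistics. We then derive the minimal overheating of a wire and apply the results to gold wires in which $\tau_\varphi$ saturates.

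\section{Introduction}
\label{sec:1}

The dephasing time extracted from weak localization (WL) often stops growing at the lowest temperatures \cite{MJW}. Altshuler, Gershenson and Aleiner (AGA) \cite{AGA} proposed that stray microwave noise can be responsible even when the sample shows no sign of heating (see also Ref.~\cite{Khavin}). They used the theory of Ref.~\cite{AAK81} for a uniform field at the most effective frequency, $\omega\sim1/\tau_\varphi$. For a wire of length $L$, resistance $R$ and diffusion constant $D$, the power needed for dephasing is then of the order of
\begin{equation}
P_0=\frac{\hbar^2L^2}{e^2RD\tau_\varphi^3}.
\label{P0}
\end{equation}
If the wire is cooled through its leads, noise that competes with thermal dephasing raises the temperature by only
\begin{equation}
\Delta T/T\sim g^{-2},\qquad g=h/e^2R .
\label{AGA}
\end{equation}

Later experiments gave different outcomes in different systems. Heating came before dephasing in irradiated gold wires \cite{Webb}, and it accounted for the effect of microwaves on quantum dots \cite{Huibers}. Wei, Pereverzev and Gershenson \cite{Wei} observed dephasing without heating in well-cooled silver wires. They found agreement with Ref.~\cite{AAK81} and used Eq.~(\ref{P0}) as the scale of the required power. The theory was extended to quantum dots \cite{VA}, and V\"olker and Kopietz \cite{VK} developed an expansion for fields of finite wavelength and for noise with a general correlator.

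These works compute or measure the effect of a given field. The spectrum, spatial profile and statistics of stray noise are unknown, however. To test the noise explanation one needs a statement that covers all of them: the least heat that any noise must release to produce the observed $\tau_\varphi$. To our knowledge no such bound has been given.

A qualitative argument suggests its form. Absorption of a power density $p$ corresponds to diffusion of the electron energy with the coefficient $p/\nu$. In a time $t$ the energy changes by $(pt/\nu)^{1/2}$, and the phase changes by $t/\hbar$ times this amount. Such a $t^3$ law for the phase variance is familiar from quasielastic scattering \cite{AAK82,Afonin}. This argument gives no inequality, since the energy gain along a diffusive loop is in general correlated over the whole loop. We show that the correlations can only reduce the phase variance.

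Introduce the time
\begin{equation}
\tau_E=\left(3\hbar^2\nu/p\right)^{1/3}.
\label{tauE}
\end{equation}
Our main result is that {\it for any classical electric noise the phase difference $\varphi$ between time-reversed loops of duration $t$ obeys}
\begin{equation}
\tfrac12\langle\varphi^2\rangle\le(t/\tau_E)^3 ,
\label{main}
\end{equation}
{\it and the numerical coefficient cannot be improved.} It follows that noise which limits the dephasing time of a long wire to $\tau_\varphi$ deposits a power
\begin{equation}
P\ge A\,P_0,\qquad
A\simeq\begin{cases}
3.95, & \text{Gaussian noise (optimal constant)},\\
3.25, & \text{noise with any statistics},\\
21.3, & \text{uniform field with any statistics}.
\end{cases}
\label{Pmin}
\end{equation}
The estimate (\ref{AGA}) thus becomes a lower bound with a definite coefficient. The most efficient noise is not the microwave field considered so far.

Section~\ref{sec:2} expresses the phase variance and the heat through the noise spectrum. Equation~(\ref{main}) is proved in Sec.~\ref{sec:3} and converted into bounds on the WL correction in Sec.~\ref{sec:4}. In Sec.~\ref{sec:5} we construct the optimal noise and compare it with uniform radiation. Sections~\ref{sec:6} and \ref{sec:7} deal with overheating and with the gold wires. We set $\hbar=k_B=1$ from here on.

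\section{Phase Fluctuations and Joule Heat}
\label{sec:2}

We use the standard theory of WL in a classical field, that is, the diffusion approximation and the leading order in the inverse conductance. Let $V({\bf r},t)$ be the total, screened potential energy of an electron. The dc correction to the conductivity of a wire ($d=1$) or a film ($d=2$) is \cite{AAK82,Eiler,VK}
\begin{equation}
\delta\sigma=-\frac{2e^2D}{\pi}\int_\tau^\infty\frac{dt\;e^{-t/\tau_0}}{(4\pi Dt)^{d/2}}\,c(t),
\qquad c(t)=\langle e^{i\varphi}\rangle ,
\label{WL}
\end{equation}
\begin{equation}
\varphi=\int_{-t/2}^{t/2}ds\,\big[V({\bf r}(s),s)-V({\bf r}(s),-s)\big].
\label{phi}
\end{equation}
The average runs over the noise and over closed Brownian paths ${\bf r}(s)$ of duration $t$. The time $\tau$ is the elastic time. The time $\tau_0$ accounts for exponential decay of other origin, such as spin flips or a magnetic field applied to a wire. With strong spin-orbit scattering the same formulas describe the singlet channel, with an overall factor $-1/2$.

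Two assumptions define what we call classical electric noise. First, the field is not affected by the electrons it dephases, apart from screening. Second, the force ${\bf F}=-\nabla V$ has no curl. This is automatic for a field directed along a wire. Some such restriction is necessary, because a static magnetic field suppresses WL without any heating.

We take the noise to be stationary and statistically homogeneous. A periodic field is included by giving it a random origin in space and time. The spectral measure $dS({\bf q},\omega)\ge0$ is defined by
\[
\langle{\bf F}({\bf r},t)\cdot{\bf F}(0,0)\rangle=\int dS\,\cos({\bf q}\cdot{\bf r}-\omega t).
\]
A uniform field corresponds to the limit $q\to0$ in the formulas below.

The particle current is ${\bf j}=-D\nabla n+\nu D{\bf F}$, where $n$ is the excess density and $\nu$ includes spin. The continuity equation gives ${\bf j}_{{\bf q}\omega}=-i\omega\nu D{\bf F}_{{\bf q}\omega}/(Dq^2-i\omega)$. The absorbed power density is therefore
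\begin{equation}
p=\langle{\bf j}\cdot{\bf F}\rangle=\int dp,\qquad
dp=\nu D\,\frac{\omega^2}{\omega^2+D^2q^4}\,dS .
\label{p}
\end{equation}

Now consider $Y(t)=\frac12\langle\varphi^2\rangle$. Averaging the square of Eq.~(\ref{phi}) over the noise gives
\[
Y(t)=\int dS\,\frac{2}{q^2}\left\langle\left|\int_{-t/2}^{t/2}ds\,e^{i{\bf q}\cdot{\bf r}(s)}\sin\omega s\right|^2\right\rangle .
\]
On a loop, each component of ${\bf r}(s)-{\bf r}(s')$ is Gaussian with variance $2Dt\,u(1-u)$, where $u=|s-s'|/t$. Measure $s$ in units of $t$, put $k=Dq^2t$ and $\Omega=\omega t$, and define
\begin{equation}
Q[f]=\int_{-1/2}^{1/2}\!\!ds\int_{-1/2}^{1/2}\!\!ds'\,G(|s-s'|)f(s)f(s'),\qquad G(u)=e^{-ku(1-u)} .
\label{Q}
\end{equation}
Then $Y=2Dt^3\int dS\,Q[\sin\Omega s]/k$. Eliminating $dS$ by means of Eq.~(\ref{p}), we find
\begin{equation}
Y(t)=\frac{t^3}{3\nu}\int\eta(k,\Omega)\,dp,\qquad
\eta(k,\Omega)=6\left(\frac1k+\frac{k}{\Omega^2}\right)Q[\sin\Omega s].
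\label{eta}
\end{equation}
This formula holds for any statistics of the noise. The function $\eta$ measures how efficiently a mode dephases per unit of absorbed power.

\section{Upper Limit for the Phase Fluctuations}
\label{sec:3}

Equation~(\ref{main}) follows from Eq.~(\ref{eta}) and the following statement: {\it $\eta<1$ for all $k$ and $\Omega$, and $\eta\to1$ when $k\to\infty$ and $\Omega\to0$.}

We first remove the frequency from the problem. For an odd function $f$,
\[
Q[f]=2\int_0^{1/2}\!\!ds\int_0^{1/2}\!\!ds'\,\big[G(|s-s'|)-G(s+s')\big]f(s)f(s').
\]
The function $G$ is symmetric about $u=1/2$ and decreases on $[0,1/2]$. Since $|s-s'|\le\min(s+s',\,1-s-s')$, the kernel in brackets is nonnegative. Hence $Q$ can only increase if $f$ is replaced on $[0,1/2]$ by an upper bound for $|f|$. We use $|\sin\Omega s|\le|\Omega|s$ in the term $k/\Omega^2$ of Eq.~(\ref{eta}), and $|\sin\Omega s|\le1$ in the term $1/k$. This gives
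\begin{equation}
\eta\le6k\,Q[s]+\frac6k\,Q[{\rm sgn}\,s].
\label{step1}
\end{equation}

Because $G(u)=G(1-u)$, the form $Q[f]$ equals $2\int_0^{1/2}G(u)K_f(u)\,du$, where $K_f$ is the autocorrelation function of $f$ continued with period one. For the sawtooth and the square wave,
\[
K_s(u)=\tfrac1{12}-\tfrac12u(1-u),\qquad K_{\rm sgn}(u)=1-4u .
\]
Put $z=1-2u$ and $\kappa=k/4$, so that $G=e^{-\kappa(1-z^2)}$. Integration by parts gives
\begin{align*}
Q[s]&=\frac1{24}\int_0^1G\,(3z^2-1)\,dz=\frac1{24}\int_0^1z(1-z^2)\,\frac{dG}{dz}\,dz,\\
Q[{\rm sgn}\,s]&=\int_0^1G\,(2z-1)\,dz=\int_0^1z(1-z)\,\frac{dG}{dz}\,dz .
\end{align*}
In the variable $y=\kappa(1-z^2)$, with $z=\sqrt{1-y/\kappa}$, these become
\begin{equation}
6k\,Q[s]=\int_0^\kappa z\,y\,e^{-y}dy,\qquad
\frac6k\,Q[{\rm sgn}\,s]=\frac{3}{2\kappa}\int_0^\kappa z(1-z)\,e^{-y}dy .
\label{step2}
\end{equation}
We have $z\le1-y/2\kappa$ and $z(1-z)=(1-z^2)\,z/(1+z)\le y/2\kappa$. Therefore
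\begin{align}
\eta&\le\int_0^\kappa y\,e^{-y}\left(1-\frac{y}{2\kappa}+\frac{3}{4\kappa^2}\right)dy
\label{step3}\\
&=1-\frac{4\kappa-3}{4\kappa^2}-e^{-\kappa}\,\frac{2\kappa^3-\kappa+3}{4\kappa^2}.
\label{step4}
\end{align}
The polynomial $2\kappa^3-\kappa+3$ is positive for $\kappa>0$, so Eq.~(\ref{step4}) is smaller than one for $\kappa\ge3/4$. For $\kappa<3/4$ we replace $e^{-y}$ by one in Eq.~(\ref{step3}) and drop the negative term. This gives $\eta\le\kappa^2/2+3/8<21/32$, which also covers the limit $q\to0$. Equation~(\ref{main}) is proved.

At $\Omega\to0$, Eqs.~(\ref{eta}) and (\ref{step2}) give
\begin{equation}
\eta(k,0)=\int_0^\kappa y\,e^{-y}\sqrt{1-y/\kappa}\;dy=1-\frac4k+O(k^{-2}),
\label{slow}
\end{equation}
so the coefficient in Eq.~(\ref{main}) is optimal.

No other modes approach the limit. By the bounds above, $\eta\to1$ requires $k\to\infty$. In that case $Q[{\rm sgn}\,s]/k\to0$. Also $kQ[f]\le k\int_0^1G\,du\int f^2ds$, and $k\int_0^1G\,du\to2$. For $f=\sin(\Omega s)/\Omega$, the integral $\int f^2ds$ approaches the required value $1/12$ only when $\Omega\to0$.

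The inequality extends to a finite wire $0<x<L$ between ideal reservoirs, with noise of any spatial profile. Here $n=0$ at the ends, and only loops that avoid the ends contribute to WL. Their total weight is
\[
Z(t)=\sum_{m\ge1}e^{-\pi^2m^2Dt/L^2}\ge\frac{L}{\sqrt{4\pi Dt}}-\frac12 ,
\]
where the inequality follows from Poisson summation. Continue $F$ to the whole line as an even function about both ends. The density $n$ then continues as an odd function, so the periodic field absorbs the same mean power density $p=P/L$. A random shift makes this field homogeneous. Since $\varphi^2\ge0$, adding the loops that touch the ends can only increase the weighted sum of $\varphi^2$. Thus
\begin{equation}
Y(t)\le\frac{L}{\sqrt{4\pi Dt}\,Z(t)}\left(\frac{t}{\tau_E}\right)^3
\le\frac{(t/\tau_E)^3}{1-\sqrt{\pi Dt}/L},
\label{finite}
\end{equation}
where the last form applies for $L>\sqrt{\pi Dt}$. Below we consider long wires and omit this correction.

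\section{Weak Localization in Gaussian and Non-Gaussian Noise}
\label{sec:4}

The conductivity involves $\langle e^{i\varphi}\rangle$, so we need to pass from the variance to this average.

Suppose first that the noise is Gaussian. For a fixed loop, the average over the noise is $\exp(-\frac12\langle\varphi^2\rangle_V)$. Moving the average over loops into the exponent is a common approximation \cite{MA,Marquardt}, and by Jensen's inequality it gives a lower bound. Together with Eq.~(\ref{main}),
\begin{equation}
c(t)\ge e^{-Y(t)}\ge e^{-(t/\tau_E)^3}.
\label{gauss}
\end{equation}

For other statistics we use the symmetry of Eq.~(\ref{phi}) under $s\to-s$, a simple instance of reflection positivity. Fix the field and the two points ${\bf r}(0)$ and ${\bf r}(\pm t/2)$. The half-loops ${\bf r}_\pm(s)={\bf r}(\pm s)$, $0\le s\le t/2$, are then independent and identically distributed, and
\[
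\varphi=\psi[{\bf r}_+]-\psi[{\bf r}_-],\qquad
\psi[{\bf r}]=\int_0^{t/2}ds\,\big[V({\bf r}(s),s)-V({\bf r}(s),-s)\big].
\]
Denote this conditional average by a bar, and let $v$ be the conditional variance of $\psi$. Then
\[
\overline{e^{i\varphi}}=\big|\overline{e^{i\psi}}\big|^2,\qquad \tfrac12\overline{\varphi^2}=v .
\]

Define $\chi(u)=\cos\sqrt u$ for $0\le u\le\pi^2$ and $\chi(u)=-1$ for larger $u$. This function nowhere exceeds $\cos\sqrt u$. It is convex, because $\sin x/x$ decreases to zero on $[0,\pi]$. Hence
\[
\big|\overline{e^{i\psi}}\big|\ge\overline{\cos(\psi-\overline\psi)}\ge\chi(v).
\]
The function $M(v)=[\max\{\chi(v),0\}]^2$ is convex and nonincreasing. Averaging over the field and the two points, with $\langle v\rangle=Y$, gives $c(t)\ge M(Y)$. Thus, {\it for noise with any statistics, $c(t)$ is nonnegative and}
\begin{equation}
c(t)\ge\cos^2\!\big[(t/\tau_E)^{3/2}\big]\qquad\text{for }(t/\tau_E)^{3/2}\le\pi/2 .
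\label{any}
\end{equation}
The form of this bound is that of the Mandelstam--Tamm inequality \cite{MT}.

\section{Dephasing by Slow Potential Waves and by Uniform Radiation}
\label{sec:5}

We now show that {\it there is a family of Gaussian noises for which $c(t)$ tends to the right-hand side of Eq.~(\ref{gauss}) at all $t$ simultaneously.} Take $N$ waves running along $x$,
\begin{equation}
V=\sum_{j=1}^Na_j\cos(jqx-\omega t+\theta_j),\qquad a_j=\frac{jq}{\omega}\sqrt{2Dw_j},
\label{waves}
\end{equation}
with independent uniformly distributed phases $\theta_j$. By Eq.~(\ref{p}), the absorbed power density tends to $\nu w$ as $q\to\infty$, where $w=\sum_jw_j$.

To find the distribution of $\varphi$ we use the martingale method for time integrals of Markov processes \cite{KV}, and standard facts on Brownian motion \cite{RY}. Fix $w_j$ and $\theta_j$, and put
\[
h(x,s)=2\sin\omega s\sum_j\frac{a_j}{Dj^2q^2}\sin(jqx+\theta_j).
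\]
The integrand of Eq.~(\ref{phi}) equals $-D\partial_x^2h$. Both $h$ and $\partial_sh$ are $O(1/q)$, while
\[
\partial_xh=\frac{2\sin\omega s}{\omega}\sum_j\sqrt{2w_j/D}\,\cos(jqx+\theta_j)
\]
stays bounded. A loop obeys $dx=\sqrt{2D}\,dB+b\,ds$. Here $B$ is a standard Brownian motion, and the drift $b(s)=[x(-t/2)-x(s)]/(t/2-s)$ is integrable for almost every loop. It\^o's formula for $h(x(s),s)$ gives
\begin{equation}
\varphi=\sqrt{2D}\int\partial_xh\,dB+\int b\,\partial_xh\,ds+O(1/q).
\label{ito}
\end{equation}

The time that a Brownian loop spends in $dx$ has a density, the local time. By the Riemann--Lebesgue lemma, $\int f(s)e^{imqx(s)}ds\to0$ as $q\to\infty$ for every integrable $f$ and every integer $m\ne0$. The second term of Eq.~(\ref{ito}) therefore vanishes in the limit. The first term is a martingale $\mathcal M$ whose quadratic variation $\Lambda$ is bounded and tends to a nonrandom value:
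\[
\Lambda=2D\int(\partial_xh)^2ds\;\longrightarrow\;8w\int_{-t/2}^{t/2}\frac{\sin^2\omega s}{\omega^2}\,ds .
\]
Since $\langle e^{i\mathcal M+\Lambda/2}\rangle=1$, the average of $e^{i\varphi}$ tends to $e^{-\Lambda/2}$. Letting next $\omega\to0$, we obtain $\Lambda=2wt^3/3$ and
\begin{equation}
c(t)\to e^{-wt^3/3}.
\label{limit}
\end{equation}

A single slow wave of fixed amplitude thus gives $c(t)\to e^{-(t/\tau_E)^3}$. To make the noise Gaussian, take the $w_j$ independent and exponentially distributed with mean $p/\nu N$. Averaging Eq.~(\ref{limit}) gives $[1+(t/\tau_E)^3/N]^{-N}$, which tends to $e^{-(t/\tau_E)^3}$ as $N\to\infty$.

The limit also factorizes when other noise is present. Adding a bounded deterministic drift to $B$ does not change the argument, and the Girsanov weights of such drifts span the square-integrable functionals of $B$. Hence, for any bounded functional $W$ of the shape of the loop,
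\begin{equation}
\langle We^{i\varphi}\rangle\to\langle W\rangle\,e^{-(t/\tau_E)^3}.
\label{factor}
\end{equation}

For finite $\tau_0$ these limits may be taken under the integral (\ref{WL}). For $\tau_0=\infty$, add a weak uniform field $F=\sum_{j=1}^2(\alpha_j\cos\omega_jt+\beta_j\sin\omega_jt)$ with two different frequencies and independent Gaussian amplitudes. At large $t$ its average over loops behaves as $\exp(-2Dt\sum_j\beta_j^2/\omega_j^2)$, and averaging over $\beta_j$ gives $O(1/t)$. This bounds $c(t)$ uniformly in the parameters of Eq.~(\ref{waves}) and makes the integral converge. The power of the added field is sent to zero last.

In physical terms the optimal noise has $\omega\tau_E\ll1\ll Dq^2\tau_E$. Its wavelength lies between the mean free path and the dephasing length, a wide interval in a metal. By Eq.~(\ref{slow}) its efficiency does not deteriorate at low frequency, although the amplitude needed for a given power grows as $1/\omega$.

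Uniform radiation is considerably less efficient. For $V=-F(t)x$ we have $\varphi=-\int x(s)f(s)\,ds$ with the odd function $f(s)=F(s)-F(-s)$. Only the sine components of the loop contribute. The amplitudes of $\sin(2\pi ms/t)$ in $x(s)$ are independent Gaussian variables with variances $Dt/\pi^2m^2\le Dt/\pi^2$. For a fixed field, $\varphi$ is therefore Gaussian, and by Parseval's identity half of its variance is at most $(Dt^2/4\pi^2)\int f^2ds$. Averaging over the field gives
\[
\Big\langle\int f^2ds\Big\rangle=2t\int dS\left(1-\frac{\sin\Omega}{\Omega}\right)\le2t\times1.218\,\frac{p}{\nu D}.
\]
In a film the two Cartesian components add in the same way. Since $3\times1.218/2\pi^2<1/5.4$, Jensen's inequality, now applied to the average over the field, yields
\begin{equation}
c(t)\ge\exp\!\left[-\frac{(t/\tau_E)^3}{5.4}\right].
\label{uniform}
\end{equation}
{\it A uniform field of any waveform and statistics needs at least $5.4$ times the power of the slow waves to suppress WL equally.}

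\section{Minimal Power and Minimal Overheating}
\label{sec:6}

We define the dephasing time of a wire by the size of the WL correction:
\begin{equation}
\delta\sigma=-\frac{e^2}{\pi}L_\varphi,\qquad
L_\varphi=\sqrt{D\tau_\varphi}=\sqrt{\frac D\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-t/\tau_0}c(t).
\label{Lphi}
\end{equation}
For purely exponential decay this is the usual definition.

For finite $\tau_0$, the inequality $1-c(t)\le Y(t)$ gives, for any statistics,
\begin{equation}
1-\frac{L_\varphi}{\sqrt{D\tau_0}}\le\frac58\,\frac{p\,\tau_0^3}{\nu}.
\label{weak}
\end{equation}
By Eq.~(\ref{limit}), the coefficient $5/8$ is optimal as $p\to0$.

Suppose next that the noise is the only source of dephasing, as it would be on a saturation plateau. Substitution of Eqs.~(\ref{gauss}), (\ref{any}) and (\ref{uniform}) into Eq.~(\ref{Lphi}) with $\tau_0=\infty$ gives
\begin{equation}
p\ge A\,\nu/\tau_\varphi^3 ,
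\label{pmin}
\end{equation}
with the respective constants
\begin{align}
A_{\rm Gauss}&=3\left[\frac{\Gamma(1/6)}{3\sqrt\pi}\right]^6\simeq3.95,\nonumber\\
A_{\rm any}&=3\left[\frac{2}{3\sqrt\pi}\int_0^{\pi/2}\frac{\cos^2u}{u^{2/3}}\,du\right]^6\simeq3.25,
\label{A}\\
A_{\rm unif}&=5.4\,A_{\rm Gauss}\simeq21.3 .\nonumber
\end{align}
Since $P=pL$ and $e^2\nu D=L/R$, this is Eq.~(\ref{Pmin}). The constant $A_{\rm Gauss}$ is optimal by Sec.~\ref{sec:5}. The best constant for arbitrary statistics lies between $3.25$ and $3.95$, and we have not determined it. The corresponding uncertainty in $L_\varphi$ is about $3\%$.

In a film we define $\tau_\varphi$ by matching Eq.~(\ref{WL}) to its value for exponential decay, which is proportional to $\ln(\tau_\varphi/\tau)-\gamma$, where $\gamma$ is Euler's constant. The same substitutions give Eq.~(\ref{pmin}) with the optimal Gaussian constant $3e^{2\gamma}\simeq9.52$. For any statistics the constant is
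\[
\frac{3\pi^2}{4}\exp\left[3\gamma-\int_0^\pi\frac{1-\cos u}{u}\,du\right]\simeq8.05 .
\]

At finite temperature the Nyquist noise of the wire multiplies the contribution of each loop by \cite{AAK82,MA}
\[
W=\exp\left[-\frac{e^2TR}{L}\int_{-t/2}^{t/2}|x(s)-x(-s)|\,ds\right]=e^{-(t/\tau_N)^{3/2}X},
\qquad\frac1{\tau_N^{3}}=\left(\frac{2\pi T}{g}\right)^2\frac{D}{L^2}.
\]
The distribution of $X$ does not depend on $t$, and $\langle X\rangle=\sqrt\pi/4$ \cite{MA}. Acting alone, this noise gives \cite{AAK82}
\[
L_\varphi=\frac{{\rm Ai}(0)}{|{\rm Ai}'(0)|}\sqrt{D\tau_N}\simeq1.372\sqrt{D\tau_N}.
\]
Phase variances of independent sources add. The bounds of Sec.~\ref{sec:4} therefore hold with $(t/\tau_E)^3$ increased by $Y_N=(\sqrt\pi/4)(t/\tau_N)^{3/2}$. In particular, for Gaussian external noise,
\begin{equation}
L_\varphi\ge\sqrt{\frac D\pi}\int_0^\infty\frac{dt}{\sqrt t}\,
\exp\left[-\frac t{\tau_0}-\frac{\sqrt\pi}{4}\Big(\frac t{\tau_N}\Big)^{3/2}-\Big(\frac t{\tau_E}\Big)^3\right].
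\label{finiteT}
\end{equation}

{\it This bound is within $4\%$ of the true infimum for all $T$, $p$ and $\tau_0$.} Indeed, by Eq.~(\ref{factor}) the slow waves reproduce the integral with the extra factor $\rho(t)=\langle W\rangle e^{Y_N}$. As a function of $t^{3/2}$ this factor is convex and has zero initial slope, so it is nondecreasing. The function $e^{-t/\tau_0-(t/\tau_E)^3}$ decreases. By Chebyshev's integral inequality, the weighted mean of $\rho$ is largest at $p=0$ and $\tau_0=\infty$. There it equals $1.372/1.322<1.04$, a ratio known from Ref.~\cite{Marquardt}.

It remains to convert power into temperature. Consider statistically uniform noise and cooling through the leads, as in Refs.~\cite{AGA,Prober}. The Wiedemann--Franz law gives $-(\pi^2/6)\,\nu D\,\partial_x^2T_e^2=p$ with $T_e=T$ at the ends. Hence $T_e^2-T^2=3p\,x(L-x)/\pi^2\nu D$. Averaging along the wire and using Eq.~(\ref{pmin}), we obtain
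\begin{equation}
\overline{T_e^2}-T^2\ge\frac{A}{2\pi^2}\left(\frac{L}{L_\varphi}\right)^2\frac1{\tau_\varphi^2}.
\label{Tmin}
\end{equation}
Here $\tau_\varphi$ is the dephasing time that the external noise would produce alone. The coefficient is $0.200$ for Gaussian noise and $0.165$ for arbitrary noise.

AGA consider noise that dephases as strongly as the Nyquist noise. This means $\tau_\varphi=1.372^2\,\tau_N$, or $\tau_\varphi^3\simeq6.66\,\tau_N^3$. For small overheating, Eq.~(\ref{Tmin}) then reads
\begin{equation}
\frac{\Delta T}{T}\ge\frac{A}{6.66\,g^2}\simeq\frac1{g^2}\times
\begin{cases}
0.59, & \text{Gaussian noise (optimal constant)},\\
0.49, & \text{noise with any statistics},\\
3.2, & \text{uniform field}.
\end{cases}
\label{dT}
\end{equation}
Thus {\it no choice of spectrum or statistics can make the overheating parametrically smaller than $g^{-2}$.} Phonon emission, where it matters, lowers $T_e$ but leaves the bound (\ref{pmin}) on the power unchanged.

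\section{Noise Power in $Au$ Wires}
\label{sec:7}

AGA estimated the noise power that would explain the saturation in the gold wires of Ref.~\cite{MJW}. They found it to be smaller than the dc measuring power $P_{DC}$, which was known not to heat the samples. Table~\ref{table1} repeats this comparison with Eq.~(\ref{Pmin}). The values of $P_0$ agree with their estimates to about $15\%$.

\begin{table}[h]
\caption{Power needed for noise alone to produce the saturated dephasing time. The sample parameters and $P_{DC}$ are taken from the table in Ref.~\protect\cite{AGA}, with $L/L_\varphi=g(L_\varphi)/g(L)$. Powers are in units of $10^{-15}$~W.}
\label{table1}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $Au$-1 & $Au$-2 & $Au$-3 & $Au$-4\\ \hline
$R$, $\Omega$ & 1687 & 302 & 1443 & 1812\\ \hline
$L/L_\varphi$ & 10.6 & 13.0 & 29.8 & 16.1\\ \hline
$\tau_\varphi$, ns & 3.41 & 4.19 & 2.24 & 1.56\\ \hline
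$P_0$ & 2.5 & 14 & 53 & 25\\ \hline
Lower bound, any noise & 8.1 & 45 & 170 & 83\\ \hline
Lower bound, uniform field & 53 & 290 & 1100 & 540\\ \hline
$P_{DC}$ & 42 & 700 & 150 & 40\\ \hline
\end{tabular}
\end{center}
\end{table}

The measured times come from fits to the magnetoresistance rather than from the definition (\ref{Lphi}), and they enter as a cube. The table also omits thermal dephasing and the correction (\ref{finite}). We therefore attach no significance to factors of about two.

For $Au$-3 and $Au$-4 the discrepancy is much larger than that. A uniform field would have to deposit at least 7 and 13 times the measuring power, respectively, and even the most efficient noise would need a power comparable to $P_{DC}$. The absence of heating at $P_{DC}$ thus does not show that such noise would go unnoticed in these two samples. This does not by itself exclude the noise explanation. For $Au$-2 the bounds remain below $P_{DC}$.

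\section{Conclusion}

Dephasing by classical electric noise is limited by the Joule heat that the noise releases. The limit, Eq.~(\ref{main}), contains only the absorbed power and the density of states, and its coefficient is optimal. It fixes the least power for a given $\tau_\varphi$ exactly for Gaussian noise and within narrow limits for all other noise. The optimum belongs to slow fields that vary on scales shorter than $L_\varphi$. Uniform microwaves need at least $5.4$ times more power.

The bound provides a test that needs no information about the noise. Electron thermometry calibrated with a dc current sets an upper limit on the stray power absorbed in a wire. If this limit lies below $3.25\,P_0$, classical electric noise alone cannot account for the observed dephasing time. The cause must then be sought in a mechanism outside our assumptions, such as magnetic impurities \cite{Pierre} or other magnetic disturbances.

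\end{document}
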